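# Sharp existence thresholds for stationary localized structures in the Brusselator model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localized structures of the Brusselator model survive below the Turing–Prigogine instability. We determine how far below it any stationary structure can exist, without assuming a shape, a symmetry or a small amplitude. The answer depends only on $\delta=A/\sqrt D$. In the first part, we prove that no pattern exists for $B<3\delta^{2/3}+2\delta-1$, in any dimension and in any smooth closed reactor. It follows that the linear threshold $(1+\delta)^2$ is the exact threshold for planar patterns if and only if $D=A^2$. In the second part, we prove that the exact planar threshold is asymptotic to $c\,\delta\sqrt{\log(1/\delta)}$ as $\delta\to0$, with $c\approx4.44$, and to $\delta^2/2$ as $\delta\to\infty$. In both limits it is attained by localized spots. Finally, we show that exactly one strength of delayed feedback on the activator removes all subcritical stationary structures.

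## 1. Introduction

Chemical systems kept far from equilibrium can organize themselves into stationary spatial patterns. Turing [1] traced this to an instability driven by diffusion, and Prigogine and Lefever [2] introduced the Brusselator as a simple reaction scheme in which it occurs. Linear analysis locates the instability. It does not tell us where patterns exist, since states of finite amplitude can coexist with a stable uniform state [3].

Localized spots are among these states. Kostet et al. [4] followed them by numerical continuation in two dimensions, for one choice of the feed $A$ and the diffusion ratio $D$. They found a branch that starts near the Turing–Prigogine point, runs back to a fold, and becomes stable there. The dynamics and splitting of spots have been described by matched asymptotics [5,6], and the one-dimensional bifurcation structure by normal forms and continuation [7,8]. Existence has been proved for small spots near onset [9,10] and, with computer assistance, in the related Gray–Scott model [11]. These works follow or construct particular solutions, so they cannot exclude other structures below the fold. In the opposite direction, patterns have been excluded for small $B$, small reactors or strong diffusion [12–14]. To our knowledge, no such result reaches the edge of the existence region.

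In this paper, we obtain matching existence and non-existence results. Let $B_*(\delta)$ be the infimum of the values of $B$ at which the planar model has a non-constant bounded positive steady state, and let $B_T=(1+\delta)^2$. We prove that

$$
\begin{aligned}
&B_*\ge 3\delta^{2/3}+2\delta-1 &&\text{for all }\delta,\\
&B_*=B_T &&\text{if and only if }\delta=1,\\
&B_*\sim 2\delta\sqrt{m\log(1/\delta)} &&\text{as }\delta\to0,\\
&B_*\sim \delta^2/2 &&\text{as }\delta\to\infty,
\end{aligned}
$$

where $m\approx4.93$ is defined in section 3. The third line gives an asymptotic formula for the fold computed in [4]. It also shows that, to leading order, no steady state of any shape lies below that fold.

Section 2 derives the explicit bound and compares it with the linear threshold. Sections 3 and 4 treat small and large $\delta$. Section 5 includes delayed feedback, and section 6 concludes.

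## 2. Stationary structures and the Turing–Prigogine threshold

The Brusselator model for the concentrations $X$ and $Y$ is

$$
\partial_tX=\Delta X+A-(B+1)X+X^2Y,\qquad \partial_tY=D\Delta Y+BX-X^2Y, \tag{2.1}
$$

with $A,B,D>0$. Setting $X=Au$, $Y=Bv/A$ and $\delta=A/\sqrt D$, stationary solutions obey

$$
\Delta u+1-(B+1)u+Bu^2v=0,\qquad \Delta v+\delta^2(u-u^2v)=0. \tag{2.2}
$$

The uniform state $(1,1)$ has a stationary Fourier mode with $|k|^2=\kappa$ when

$$
P(\kappa)=(\kappa+1)(\kappa+\delta^2)-B\kappa=(\kappa-\delta)^2+(B_T-B)\kappa
$$

vanishes. This first happens at $B=B_T$.

We call a *pattern* any non-constant, bounded, positive solution of (2.2) on $\mathbb R^2$. This includes periodic states, fronts, clusters and, by reflection, Neumann solutions on rectangles. A *spot* is a radial pattern that tends to $(1,1)$ at infinity.

The translates of a pattern are precompact in $C^2_{\rm loc}$, and their limits solve (2.2). Whenever we evaluate an equation at a supremum or an infimum, we do so on such a limit, where it is attained.

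Put $h=Bv+\delta^2u$ and $F(u)=\delta^2u+(B+1)/u-1/u^2$. Then (2.2) becomes

$$
\Delta h=\delta^2(u-1),\qquad h=F(u)-\Delta u/u^2. \tag{2.3}
$$

Evaluating at the infimum of $u$, the supremum of $v$ and the supremum of $h$, in this order, gives the classical bounds [12,13]

$$
u\ge\frac1{1+B},\qquad v\le1+B,\qquad h\le B(1+B)+\delta^2,\qquad \inf u\le1. \tag{2.4}
$$

Our main tool is a nonlinear version of the second expression for $P$. Let $q=\Delta u/u$. Multiply the first equation of (2.3) by $u-1$, move the Laplacian onto $u$, and insert the second equation. This gives

$$
q^2+F'(u)|\nabla u|^2+\delta^2(u-1)^2=\nabla\cdot\Big[(u-1)\nabla h+\frac qu\nabla u\Big].
$$

The product rule gives

$$
(u-1)q+\frac{|\nabla u|^2}{u^2}=\nabla\cdot\Big[\frac{u-1}u\nabla u\Big]. \tag{2.5}
$$

Adding $2\delta$ times (2.5) completes a square:

$$
\big(q+\delta(u-1)\big)^2+\big(\Phi(u)-B\big)\frac{|\nabla u|^2}{u^2}=\nabla\cdot V, \tag{2.6}
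$$

where

$$
\Phi(u)=\delta^2u^2+\frac2u+2\delta-1,\qquad V=(u-1)\nabla h+\frac{q+2\delta(u-1)}u\nabla u.
$$

Note that $\Phi(1)=B_T$. The minimum of $\Phi$ is attained only at $u=\delta^{-2/3}$, and equals

$$
\underline B(\delta)=3\delta^{2/3}+2\delta-1=B_T-(\delta^{2/3}-1)^2(\delta^{2/3}+2). \tag{2.7}
$$

**Theorem 1.** *The following hold in every dimension.*

*(a) In a smooth bounded domain with Neumann conditions, or on a torus, $(1,1)$ is the only positive solution of (2.2) for $B\le\underline B$.*

*(b) In the whole space, a bounded positive solution with $\inf_x\Phi(u(x))>B$ equals $(1,1)$. In particular, $B_*\ge\underline B$.*

For (a), integrate (2.6). The boundary term vanishes, so $\nabla u=0$ wherever $u\ne\delta^{-2/3}$. Hence $u$ is constant, and (2.2) forces $u=v=1$.

For (b), put $e=q+\delta(u-1)$ and $\rho=\exp(-t\sqrt{1+|x|^2})$ with $0<t\le1$, so that $|\nabla\rho|\le t\rho$. Let $I=\int\rho\,(e^2+|\nabla u|^2)$. The constants below depend on the solution but not on $t$. By (2.5),

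$$
\delta(u-1)^2=e(u-1)+\frac{|\nabla u|^2}{u^2}-\nabla\cdot\Big[\frac{u-1}u\nabla u\Big].
$$

Integrating against $\rho$ and using Young's inequality gives $\int\rho(u-1)^2\le CI$. Since $h-F(1)=F(u)-F(1)-q/u$, we also have $\int\rho(h-F(1))^2\le CI$. Testing $\Delta h=\delta^2(u-1)$ with $\rho(h-F(1))$ then gives $\int\rho|\nabla h|^2\le CI$. Hence $\int\rho|V|\le CI$.

Now (2.6) yields $cI\le t\int\rho|V|\le CtI$ with $c>0$. For small $t$ this forces $I=0$, which proves (b).

The bound (2.7) touches the Turing–Prigogine curve at $\delta=1$. This is the value at which the quadratic term of the amplitude equations is known to vanish [3]. Theorem 1 turns that local degeneracy into a statement about all amplitudes.

**Theorem 2.** *If $\delta\ne1$, spots exist for all $B$ slightly below $B_T$. If $\delta=1$, then $B_*=B_T=4$. For $\delta$ near $1$, there are constants $c,C>0$ such that*

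$$
c(\delta-1)^2\le B_T-B_*\le C(\delta-1)^2.
$$

With $\mathbf u=(u-1,v-1)$ and $\mu=B_T-B$, system (2.2) reads

$$
\Delta\mathbf u=M_1\mathbf u+\mu M_2\mathbf u+\mathbf Q(\mathbf u,\mathbf u)+O(|\mathbf u|^3+|\mu||\mathbf u|^2),
$$

where

$$
M_1=\begin{pmatrix}1-B_T&-B_T\\ \delta^2&\delta^2\end{pmatrix},\quad M_2=\begin{pmatrix}1&1\\0&0\end{pmatrix},\quad \mathbf Q(\mathbf u,\mathbf u)=(u_1^2+2u_1u_2)\begin{pmatrix}-B_T\\ \delta^2\end{pmatrix}.
$$

We have $M_1+\delta I=\delta\,\mathbf r\,\mathbf l^T$ with $\mathbf r=(1+\delta,-\delta)$, $\mathbf l=-(1,1+1/\delta)$ and $\mathbf l\cdot\mathbf r=0$. Thus $-\delta$ is an algebraically double, geometrically simple eigenvalue.

For a system of this form, Hill's theorem on "spot A" [10], which extends [9], states the following. If $\mathbf l\cdot M_2\mathbf r<0$ and $g:=\mathbf l\cdot\mathbf Q(\mathbf r,\mathbf r)\ne0$, there is a small, non-zero, exponentially decaying radial solution for every small $\mu>0$. Here

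$$
\mathbf l\cdot M_2\mathbf r=-1,\qquad g=(1+\delta)^2(1-\delta),
$$

and the first claim follows.

Next, restrict to functions with the full symmetry of the hexagonal lattice of wavenumber $\sqrt\delta$. At $\mu=0$ the kernel is spanned by $\mathbf r\Theta$, where $\Theta=\sum_{i=1}^3\cos(k_i\cdot x)$. Since $\mathbf l\cdot M_2\mathbf r\neq0$, the Crandall–Rabinowitz theorem [15] gives a branch $\mathbf u=t\,\mathbf r\Theta+O(t^2)$.

Both $\Theta^2$ and $\Theta^3$ have mean $3/2$. Projecting on $\mathbf l\Theta$ therefore gives $\mu=gt+O(t^2)$, uniformly for $\delta$ near $1$. Letting $t\to0$ shows that $B_*\le B_T$. Taking $t=c_1g$ with a small fixed $c_1>0$ gives $B_T-B_*\ge c_1g^2/2$. The opposite inequalities follow from (2.7) and Theorem 1.

## 3. The fold of localized spots at large diffusion ratio

Let $Q$ be the positive radial solution of $\Delta Q-Q+Q^2=0$ on $\mathbb R^2$ that tends to zero. Every positive solution tending to zero is a translate of $Q$ [16,17]. The kernel of $\Delta-1+2Q$ is spanned by $\partial_1Q$ and $\partial_2Q$ [18]. Define

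$$
m=\frac1{2\pi}\int Q^2=\frac1{2\pi}\int Q,\qquad L=\log\frac1\delta,\qquad B_0=2\delta\sqrt{mL}. \tag{3.1}
$$

The same expression describes the fold of a single Gray–Scott spot, which was studied by Wei [19] and by Chen and Ward [20]. The value $m\approx4.93$ is taken from that literature. Parts (b) and (c) below adapt Wei's ideas to the Brusselator. The main new statement is (a), which concerns all patterns.

**Theorem 3.** *Fix $\theta\in(0,1/2)$. For all sufficiently small $\delta$:*

*(a) there is no pattern for $B\le(1-\theta)B_0$;*

*(b) there is a spot for every $B\in[(1+\theta)B_0,\,1-\theta]$;*

*(c) for $B\in[(1+\theta)B_0,\,B_0/\theta]$ there are two spots, with*

$$
v(0)=\tfrac12\Big(1\pm\sqrt{1-B_0^2/B^2}\Big)+o(1),\qquad B(u-1)=Q/v(0)+o(1).
$$

*If $A$ is fixed and $D$ is large, the taller spot in (c) is spectrally stable. That is, the linearization of (2.1) in $L^2$ has no spectrum in $\operatorname{Re}\lambda\ge0$ except the translation eigenvalue $0$.*

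It suffices to argue along arbitrary sequences $\delta\to0$, passing to subsequences when needed. We write $\epsilon=\delta^2/B^2$, so that $4m\epsilon L=B_0^2/B^2$. We use Green's formula in the form

$$
\bar f(R)-f(0)=\frac{R^2}4\langle\Delta f\rangle_R,\qquad \langle f\rangle_R=\frac2{\pi R^2}\int_{|x|<R}f\log\frac R{|x|}\,dx, \tag{3.2}
$$

where $\bar f(R)$ is the mean over the circle $|x|=R$. Note that $\langle1\rangle_R=1$.

*Non-existence.* Suppose that patterns exist with $\epsilon L\ge\gamma>1/(4m)$. Then $B\to0$. Put

$$
U=B\Big(u-\frac1{1+B}\Big)\ge0,\qquad Z=v+\epsilon U.
$$

By (2.3) and (2.4), we have $Z\le1+B+\delta^2$ and $\Delta Z\ge\epsilon U-\delta^2$. Apply (3.2) to $Z$ about any point $x_0$, with $R=1/(\delta L)$. For each fixed $r$ we obtain, uniformly in $x_0$,

$$
v(x_0)+(1-o(1))\frac{\epsilon L}{2\pi}\int_{|x-x_0|<r}U\le1+o(1). \tag{3.3}
$$

In particular, $U$ is bounded in $L^1$ on discs of fixed radius, uniformly in the centre.

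The function $U$ solves

$$
-\Delta U+(1+B)U=f,\qquad 0\le f=(Bu)^2v\le2(U+B)^2.
$$

Testing with a cut-off function shows that $f$ is bounded in $L^1$ on unit discs. The Green function of this equation has a logarithmic singularity and decays exponentially. Hence $U$ is bounded in $L^4$ on unit discs, so $f$ is bounded in $L^2$ on them. It follows that $U$ is bounded in $L^\infty$, and then in $C^1$.

Suppose first that $\sup U\to0$. At the supremum of $u$ we have $(1+B)u\le1+(Buv)u$, so eventually $u\le3/2$. Then $\Phi(u)\ge1/3>B$, contradicting Theorem 1(b).

We may therefore translate so that $U(0)\ge c>0$. The gradient bound and (3.3) show that $\epsilon L$ is bounded, so $\epsilon\to0$. Thus $\Delta v=\epsilon(f-B^2u)\to0$ uniformly. Bounded harmonic functions are constant, so $v$ converges locally to a constant $v_0\ge0$. Also, $U$ converges locally to a non-zero solution of

$$
\Delta U_\infty-U_\infty+v_0U_\infty^2=0,\qquad U_\infty\ge0.
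$$

By (3.3), $U_\infty$ is integrable. It is also Lipschitz, so it tends to zero. The maximum principle gives $v_0>0$ and $U_\infty>0$, so $v_0U_\infty$ is a translate of $Q$. Letting $r\to\infty$ in the limit of (3.3) yields

$$
v_0+\gamma m/v_0\le1.
$$

This requires $4\gamma m\le1$, a contradiction. Part (a) is proved.

*Existence.* We may assume that $1-B\to a\in(0,1]$ and $\epsilon L\to\gamma<1/(4m)$. Then $\epsilon\to0$, and $\gamma>0$ implies $a=1$. With $w=B(u-1)$ and $z=1-v$, system (2.2) is

$$
(1-B-\Delta)w+B^2z=n,\qquad (\delta^2-\Delta)z-\epsilon Bw=\epsilon n,\qquad n=w^2(1-z)-2Bwz. \tag{3.4}
$$

Hence $w=Kn$ and $z=Jn$, where $K$ and $J$ have the Fourier symbols $\kappa/P$ and $\epsilon(1+\kappa)/P$. We seek a radial fixed point of

$$
\mathcal N(n)=(Kn)^2(1-Jn)-2(Kn)(BJn)
$$

in $E=L^1\cap L^2$, whose norm we denote by $\|\cdot\|$.

We use the following observation. Suppose a symbol, multiplied by $1+\kappa$, stays bounded and tends to zero uniformly on each $[\kappa_0,\infty)$ with $\kappa_0>0$. Then the operator tends to zero in norm from $E$ to $H^2$, because $|\hat n|\le\|n\|_1$ controls the low frequencies.

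Since $P=(\kappa+1-B)(\kappa+\delta^2)+B\delta^2$, this observation gives $K\to K_0=(a-\Delta)^{-1}$. The symbol of $J$ is $(1+O(B))\,\epsilon/(\kappa+\delta^2)$. Splitting the Fourier integral at $|k|=1$ gives

$$
\begin{gathered}
\|Jn\|_\infty\le\frac\gamma{2\pi}\|n\|_1+o(1)\|n\|,\\
|Jn(x)-Jn(0)|\le C\epsilon(1+|x|)\|n\|,\qquad \|BJn\|_2\le C\sqrt\epsilon\,\|n\|.
\end{gathered} \tag{3.5}
$$

For the first bound we used $\int_{|k|<1}(\kappa+\delta^2)^{-1}dk\sim2\pi L$. For the second we used $|e^{ik\cdot x}-1|\le|k||x|$, and for the third $\int(\kappa+\delta^2)^{-2}dk=\pi/\delta^2$. Continuity of $\hat n$ at the origin also gives

$$
\ell(n):=Jn(0)\to\frac\gamma{2\pi}\int n\quad\text{for each fixed }n\in E. \tag{3.6}
$$

Let $v_0>0$ solve $v_0(1-v_0)=\gamma m$. There are two such roots if $\gamma>0$, and neither equals $1/2$. Put

$$
Q_a=aQ(\sqrt a\,x),\qquad w_0=Q_a/v_0,\qquad n_0=v_0w_0^2.
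$$

Then $K_0n_0=w_0$ and $\ell(n_0)\to1-v_0$. Since $w_0$ decays exponentially, (3.5) gives $\mathcal N(n_0)\to n_0$. It also gives, in operator norm,

$$
I-\mathcal N'(n_0)=T+w_0^2\,\ell+o(1),\qquad T=I-2Q_aK_0.
$$

The operator $T$ is a compact perturbation of the identity with no radial kernel, so it is invertible on radial functions. Moreover, $Tw_0^2=-w_0^2$. The bounded rank-one perturbation $T+w_0^2\ell$ therefore has a uniformly bounded inverse, because

$$
1+\ell(T^{-1}w_0^2)\to1-\frac{\gamma m}{v_0^2}=\frac{2v_0-1}{v_0}\ne0.
$$

The maps $\mathcal N$ are polynomials with uniformly bounded coefficients. The Newton–Kantorovich theorem thus yields fixed points $n\to n_0$.

The corresponding $w$ and $z$ lie in $H^2$, so they are smooth and tend to zero. By (3.5), $\sup z\le1-v_0+o(1)$, and so $v>0$. The maximum principle in the first equation of (2.2) then gives $u>0$. This proves (b) and the existence claim in (c).

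*Stability.* Fix $A$, and take $\gamma>0$ and $v_0<1/2$. A perturbation $(\phi,\zeta)e^{\lambda t}$ of $(w,z)$ satisfies

$$
(\lambda+1-B-\Delta)\phi+B^2\zeta=\nu,\qquad(\omega-\Delta)\zeta-\epsilon B\phi=\epsilon\nu,
$$

where

$$
\omega=\delta^2(1+\lambda/A^2),\qquad \nu=2\big(w(1-z)-Bz\big)\phi-(w^2+2Bw)\zeta.
$$

For $\operatorname{Re}\lambda\ge-\frac12\min(1,A^2)$, the determinant of the constant-coefficient part is $(\kappa+1+\lambda)(\kappa+\omega)(1+O(B))$, uniformly in $\kappa$ and $\lambda$. It does not vanish, so the spectrum there consists of isolated eigenvalues. Up to factors $1+O(B)$, the maps $\nu\mapsto\phi$ and $\nu\mapsto\zeta$ have the symbols

$$
\frac1{\kappa+1+\lambda}\Big(1-\frac{\delta^2}{\kappa+\omega}\Big),\qquad\frac\epsilon{\kappa+\omega}.
$$

Since $\operatorname{Re}\omega\ge\delta^2/2$, the first map tends to $R_\lambda=(\lambda+1-\Delta)^{-1}$ and the second obeys (3.5), uniformly in $\lambda$. These estimates do not use radial symmetry. Writing $\ell_\lambda(\nu)=\zeta(0)$, the eigenvalue problem in $E$ becomes

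$$
\nu=2QR_\lambda\nu-w_0^2\,\ell_\lambda(\nu)+o(1)\|\nu\|. \tag{3.7}
$$

Suppose that eigenvalues $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$ exist along the sequence. Choose $\nu$ in a single angular Fourier mode, with $\|\nu\|=1$.

If $|\lambda|\to\infty$, then $QR_\lambda\to0$. Also,

$$
\ell_\lambda(w_0^2)=\frac{\epsilon}{4\pi^2}\int w_0^2\,dx\int_{|k|<1}\frac{dk}{\kappa+\omega}+o(1)
$$

has real part at least $-o(1)$. Applying $\ell_\lambda$ to (3.7) gives $\ell_\lambda(\nu)\to0$. Then $\nu\to0$, which is impossible.

Hence $\lambda$ converges, and (3.6) holds for $\ell_\lambda$. Since $QR_\lambda$ is compact, (3.7) shows that $\nu$ converges strongly. Integrating the limiting equation gives $\int\nu=2v_0\int Q\phi$, where $\phi=R_\lambda\nu\neq0$. Therefore

$$
\Delta\phi-\phi+2Q\phi-\Gamma\,\frac{\int Q\phi}{\int Q^2}\,Q^2=\lambda\phi,\qquad\Gamma=2(1-v_0)>1.
$$

Wei's theorem ([21]; [18], ch. 3) states that for $\Gamma>1$, every non-zero eigenvalue of this planar problem has negative real part. It also states that the kernel is spanned by $\partial_1Q$ and $\partial_2Q$. Thus $\lambda\to0$, and the angular mode is eventually $\pm1$.

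On each of these two modes $\ell_\lambda=0$. The analytic operator family behind (3.7) therefore converges uniformly near $\lambda=0$ to $I-2QR_\lambda$. This limit has a simple characteristic value at $0$, since $\Delta-1+2Q$ is self-adjoint with a one-dimensional kernel in that mode. By the operator Rouché theorem [22], exactly one characteristic value lies near $0$. Translation invariance places it at $0$, a contradiction. This completes the proof of Theorem 3.

For the parameters of [4], namely $A=0.6$ and $D=150$, formula (3.1) gives $B_0\approx0.38$. The continuation in [4] finds the fold at $B\approx0.4$, with the taller spot stable beyond it. This comparison is only an illustration, since we have no explicit error bound at finite $\delta$.

## 4. Localized holes at large feed rate

For large $\delta$, the Brusselator forms plateaus separated by sharp interfaces. In the one-dimensional analysis of Kolokolnikov, Erneux and Wei [23], these mesas require $B>\delta^2/2$. We show that this value is the asymptotic threshold for all planar patterns. The difficulty is to exclude dense arrays of plateaus with curved boundaries.

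**Theorem 4.** *Fix $\theta\in(0,1/4)$. For all sufficiently large $\delta$, there is no pattern for $B\le(\frac12-\theta)\delta^2$, and there is a spot for every $B\in[(\frac12+\theta)\delta^2,(1-\theta)\delta^2]$.*

Put $s=\delta^{-2}$, $b=Bs$ and $H=u+bv$, and measure lengths in units of $1/\delta$. Then

$$
-\Delta u=s-(b+s)u+u^2(H-u),\qquad\Delta H=s(u-1),\qquad H>u. \tag{4.1}
$$

We first recall the sliding argument for bistable equations, in the spirit of [24]. Call $\phi\ge0$ a *bump* for a polynomial $f$ if $-\Delta\phi\le f(\phi)$ on a disc and $\phi=0$ on its boundary. Let $u>0$ satisfy $-\Delta u\ge f(u)$ on $\mathbb R^2$. If $u$ lies strictly above one translate of $\phi$, then $u>\max\phi$ everywhere. Indeed, as the bump is translated, a first contact would be interior, contrary to the strong maximum principle.

Now let

$$
f(u)=u(u-r_-)(r_+-u),\qquad0\le r_-<r_+/2. \tag{4.2}
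$$

This $f$ has bumps whose maximum is below $r_+$ and arbitrarily close to it. To see this, set $f=0$ outside $[0,r_+]$, and let $G$ be its primitive with $G(0)=0$. Minimize $\int(\frac12|\nabla\phi|^2-G(\phi))$ over $H^1_0$ of a disc of radius $R$. The minimizer satisfies $0\le\phi<r_+$, and its energy is at most $-\pi R^2G(r_+)+O(R)$. Since $r_+$ is the only maximum point of $G$ on $[0,r_+]$, we get $\max\phi\to r_+$ as $R\to\infty$.

The following density bound excludes the dense arrays. Its proof is a Bernstein argument of the type used by Modica [25].

**Lemma.** *Let $f$ be as in (4.2), and let $-\Delta u=f(u)$ on $\mathbb R^2$ with $0\le u\le r_+$ and $u\not\equiv r_+$. Then $\limsup_{R\to\infty}\langle u\rangle_R\le2r_-$.*

After scaling, $r_+=1$ and $r_-=\alpha<1/2$. We may assume that $0<u<1$. If $\sup u=1$, some limit of translates equals $1$ identically. Then $u$ lies above a translate of each of the bumps just constructed, and sliding gives $u\equiv1$. Hence $\sup u<1$.

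Put $\psi=\log(u/(1-u))$ and $p=|\nabla\psi|^2$. Harnack's inequality and interior gradient estimates show that $p$ is bounded. Direct differentiation gives

$$
\Delta\psi=\alpha-u-(1-2u)p,
$$

$$
\tfrac12\Delta p+(1-2u)\nabla\psi\cdot\nabla p=|\nabla^2\psi|^2+(2p-1)\,p\,u(1-u).
$$

Since $p$ is bounded, there are points along which $p\to\sup p$, $\nabla p\to0$ and $\limsup\Delta p\le0$. If $\sup p>1/2$, the second equation forces $\nabla^2\psi\to0$ and $u\to0$ along them. The first equation then gives $\sup p=\alpha<1/2$, a contradiction. Therefore $p\le1/2$, and

$$
\Delta\log(1-u)=u(u-\alpha)-u^2p\ge\tfrac12u^2-\alpha u.
$$

Since $\log(1-u)$ is bounded, (3.2) and Jensen's inequality give $\langle u\rangle_R^2\le2\alpha\langle u\rangle_R+O(R^{-2})$. This proves the lemma.

*Non-existence.* Suppose that patterns exist along a sequence with $s\to0$ and $b\to b_0\in[0,1/2)$. Let $H_*=\inf H$. For each member of the sequence, choose a limit of translates $(\tilde u,\tilde H)$ with $\tilde H(0)=H_*$. By (3.2) and (4.1),

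$$
\langle\tilde u\rangle_R\ge1\quad\text{for every }R>0. \tag{4.3}
$$

We first show that $H_*$ stays bounded. Since $-\Delta\tilde u+\tilde u\ge0$, the weak Harnack inequality ([26], theorem 8.18) and (4.3) give $\tilde u>2c$ on the unit disc, for an absolute constant $c\in(0,1)$. So a translate of $u$ exceeds $c$ there. Moreover,

$$
-\Delta u\ge f_*(u):=-u+H_*u^2-u^3.
$$

For $\phi=ct^3$ with $t=1-|x|^2$, we have

$$
-\Delta\phi+\phi+\phi^3\le c(-24t+36t^2+2t^3).
$$

The right side is non-positive for $t\le1/2$ and at most $14c$ otherwise. Thus $\phi$ is a bump for $f_*$ if $cH_*\ge900$. In that case sliding and (2.4) give $c\le\inf u\le1$. But $f_*(\inf u)\le0$ then requires $cH_*\le2$. Hence $H_*<900/c$.

Next, $|\Delta\tilde H|\le s(\tilde H+1)$. Harnack's inequality therefore bounds $\tilde H$, and with it $\tilde u$, on compact sets. A subsequence converges locally. The limit of $\tilde H$ is harmonic and attains its minimum, so it is a constant $H_\infty=\lim H_*$. The limit of $\tilde u$ satisfies (4.3) and

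$$
-\Delta u_\infty=u_\infty(-b_0+H_\infty u_\infty-u_\infty^2),\qquad0\le u_\infty\le H_\infty.
$$

At $\sup u_\infty\ge1$ the quadratic factor is non-negative. It therefore has real roots with $r_+\ge\sup u_\infty\ge1$ and $r_-=b_0/r_+<1/2$. The lemma and (4.3) force $u_\infty\equiv r_+$.

Choose $b'>b_0$ and $H'<H_\infty$ so close to these values that the roots of $-b'+H'u-u^2$ satisfy $r'_-<r'_+/2$ and $3/4<r'_+<r_+$. Eventually $-\Delta u\ge u(-b'+H'u-u^2)$. Take a bump for this cubic with $3/4<\max\phi<r'_+$. Eventually $\tilde u$ lies strictly above it, and hence so does a translate of $u$.

Sliding gives $u>3/4$ everywhere. Then $\inf\Phi(u)\ge9\delta^2/16>B$, contradicting Theorem 1(b).

*Existence.* Let $s\to0$ and $b\to1-a$ with $0<a<1/2$. Put $y=u-1$, $z=1-v$ and $n=y^2-(y^2+2y)z$. In the present units, (3.4) gives

$$
\hat y=\frac{b\kappa}{P_s}\hat n,\qquad\hat z=\frac{\kappa+s}{P_s}\hat n,\qquad P_s=(\kappa+s)(\kappa+1-b)+bs.
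$$

By the observation in section 3, these operators converge in norm from $E$ to $H^2$. Their limits are $(1-a)K_0$ and $K_0$, where $K_0=(a-\Delta)^{-1}$. The limiting fixed-point problem has $z=y/(1-a)$, and $W=-y$ solves

$$
-\Delta W=-aW+(1+a)W^2-W^3. \tag{4.4}
$$

Lewin and Rota Nodari ([27], theorem 2) prove that $-\Delta W=-\mu W+W^2-W^3$ has a unique positive radial decaying solution for $0<\mu<2/9$. This solution lies below the largest zero of the nonlinearity, and the kernel of its linearization consists only of translations. Equation (4.4) scales to this form with $\mu=a/(1+a)^2<2/9$, so it has such a solution with $0<W<1$.

The derivative of the limiting fixed-point equation is $I-(2(1+a)W-3W^2)K_0$. It is a compact perturbation of the identity with no radial kernel, and is thus invertible on radial functions. The implicit function theorem yields radial solutions with

$$
u\to1-W,\qquad v\to1+\frac W{1-a}
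$$

uniformly. They are positive and tend to $(1,1)$ at infinity, which completes the proof of Theorem 4. These spots are holes in the activator concentration, in contrast to the peaks of section 3.

## 5. Stationary structures with delayed feedback

Delayed feedback can set localized structures in motion, and it also shifts their stationary branches [4]. Feedback of Pyragas type [28] vanishes on stationary states. The existence and non-existence statements above therefore hold unchanged for all gains and delays.

Now add the term $\eta_xX(t-\tau)$ to the first equation of (2.1), with $\eta_x<1$. This is the model of [4] with $\eta_y=0$. Put $\beta=1-\eta_x$, $X=Au/\beta$ and $Y=B\beta v/A$, and measure lengths in units of $\beta^{-1/2}$. The stationary equations become (2.2) with

$$
(B,\delta)\longmapsto(B/\beta,\ \delta\beta^{-3/2}).
$$

The existence threshold is therefore $\beta B_*(\delta\beta^{-3/2})$, and the Turing–Prigogine threshold is $(\sqrt\beta+\delta/\beta)^2$. Theorems 1–4 give the following.

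**Corollary.** *For every delay, there is no stationary pattern when $B<3\delta^{2/3}+2\delta/\sqrt\beta-\beta$. For fixed $\beta$, the existence threshold is asymptotic to $B_0/\sqrt\beta$ as $\delta\to0$, and to $\delta^2/(2\beta^2)$ as $\delta\to\infty$. It coincides with the Turing–Prigogine threshold for exactly one gain,*

$$
\eta_x=1-(A^2/D)^{1/3}.
$$

*For every other gain $\eta_x<1$, spots exist below the Turing–Prigogine threshold.*

## 6. Conclusions

We have studied where stationary structures of the planar Brusselator can exist. The identity (2.6) gives an explicit pattern-free region, valid in every dimension and independent of the reactor. It shows that linear theory predicts the exact existence threshold precisely when $D=A^2$, and that feedback on the activator can bring the system to this special case. For small and large $A^2/D$, we have matched the non-existence bounds with localized spots. For small $A^2/D$, the fold of a single spot is asymptotically the threshold for all patterns, and spectrally stable spots exist just above it.

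Several questions remain. For intermediate $\delta\ne1$ we have only bounds on $B_*$, and the asymptotic formulas carry no explicit error estimates. The non-existence results concern stationary states, so they do not exclude drifting or oscillating structures. It would be interesting to know whether delayed feedback can sustain a moving spot where no stationary pattern exists.

## References

1. Turing AM. 1952 The chemical basis of morphogenesis. *Phil. Trans. R. Soc. Lond. B* **237**, 37–72.
2. Prigogine I, Lefever R. 1968 Symmetry breaking instabilities in dissipative systems. II. *J. Chem. Phys.* **48**, 1695–1700.
3. Peña B, Pérez-García C. 2001 Stability of Turing patterns in the Brusselator model. *Phys. Rev. E* **64**, 056213.
4. Kostet B et al. 2018 Stationary localized structures and the effect of the delayed feedback in the Brusselator model. arXiv:1810.05072.
5. Tzou JC, Ward MJ. 2018 The stability and slow dynamics of spot patterns in the 2D Brusselator model. *Physica D* **373**, 13–37.
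6. Wong T, Ward MJ. 2020 Weakly nonlinear analysis of peanut-shaped deformations for localized spots of singularly perturbed reaction-diffusion systems. arXiv:2002.01453.
7. Al Saadi F, Champneys AR, Verschueren N. 2021 Localized patterns and semi-strong interaction, a unifying framework for reaction-diffusion systems. *IMA J. Appl. Math.* **86**, 1031–1065.
8. Villar-Sepúlveda E, Champneys AR. Degenerate Turing bifurcation and the birth of localised patterns in activator-inhibitor systems. arXiv:2609.29900.
9. Lloyd DJB, Sandstede B. 2009 Localized radial solutions of the Swift–Hohenberg equation. *Nonlinearity* **22**, 485–524.
10. Hill DJ. 2024 The role of spatial dimension in the emergence of localised radial patterns from a Turing instability. arXiv:2405.16927.
11. Cadiot M, Blanco D. 2024 The 2D Gray-Scott system of equations: constructive proofs of existence of localized stationary patterns. arXiv:2404.08529.
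12. Brown KJ, Davidson FA. 1995 Global bifurcation in the Brusselator system. *Nonlinear Anal.* **24**, 1713–1725.
13. Peng R, Wang M. 2005 Pattern formation in the Brusselator system. *J. Math. Anal. Appl.* **309**, 151–166.
14. Ghergu M. 2008 Non-constant steady-state solutions for Brusselator type systems. *Nonlinearity* **21**, 2331–2345.
15. Crandall MG, Rabinowitz PH. 1971 Bifurcation from simple eigenvalues. *J. Funct. Anal.* **8**, 321–340.
16. Gidas B, Ni WM, Nirenberg L. 1981 Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$. *Adv. Math. Suppl. Stud.* **7A**, 369–402.
17. Kwong MK. 1989 Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$. *Arch. Ration. Mech. Anal.* **105**, 243–266.
18. Wei J, Winter M. 2014 *Mathematical aspects of pattern formation in biological systems*. Springer.
19. Wei J. 2001 Pattern formations in two-dimensional Gray–Scott model: existence of single-spot solutions and their stability. *Physica D* **148**, 20–48.
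20. Chen W, Ward MJ. 2011 The stability and dynamics of localized spot patterns in the two-dimensional Gray–Scott model. *SIAM J. Appl. Dyn. Syst.* **10**, 582–666.
21. Wei J. 1999 On single interior spike solutions of the Gierer–Meinhardt system: uniqueness and spectrum estimates. *Eur. J. Appl. Math.* **10**, 353–378.
22. Gohberg IC, Sigal EI. 1971 An operator generalization of the logarithmic residue theorem and the theorem of Rouché. *Math. USSR Sb.* **13**, 603–625.
23. Kolokolnikov T, Erneux T, Wei J. 2006 Mesa-type patterns in the one-dimensional Brusselator and their stability. *Physica D* **214**, 63–77.
24. Aronson DG, Weinberger HF. 1978 Multidimensional nonlinear diffusion arising in population genetics. *Adv. Math.* **30**, 33–76.
25. Modica L. 1985 A gradient bound and a Liouville theorem for nonlinear Poisson equations. *Commun. Pure Appl. Math.* **38**, 679–684.
26. Gilbarg D, Trudinger NS. 2001 *Elliptic partial differential equations of second order*. Springer.
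27. Lewin M, Rota Nodari S. 2020 The double-power nonlinear Schrödinger equation and its generalizations: uniqueness, non-degeneracy and applications. arXiv:2006.02809.
28. Pyragas K. 1992 Continuous control of chaos by self-controlling feedback. *Phys. Lett. A* **170**, 421–428.
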